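# Conformational heterogeneity from one cryo-EM image per particle, with unknown orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random molecule observed through one noisy projection per particle, at an unknown uniformly random orientation. For generic low-rank continuous heterogeneity we determine the sample complexity of recovering the template and its principal components. It is σ⁶ or σ⁸, according to an explicit condition on the skewness of the conformational law. For mixtures we prove that three moments recover asymptotically as many conformations as the parameter count allows. This establishes, to leading order, the threshold S²/4 conjectured by Bandeira et al. We also show that the whole law of the shape is identifiable. As a special case, four radial shells suffice for unique recovery of a rigid molecule at every bandlimit.

## 1. Introduction

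Yun, Caponera and Panaretos [13] formulate continuous heterogeneity as the problem of recovering the law of a random field from low-dose projections. They estimate its mean and covariance from two tilts per particle at known orientations. When orientations are unknown, they recover only rotational averages of these quantities. We show that, for generic low-rank fields, one image per particle determines the unaveraged quantities up to one global orthogonal transformation.

### 1.1 Model

We use the standard shell model [3, 4]. Fix L ≥ 2. Let V_l be the space of real spherical harmonics of degree l, and let V = V_0 ⊕ … ⊕ V_L. The inner product is that of the uniform probability measure on the sphere.

A *volume* is an element ψ = (ψ_1,…,ψ_S) of V^S. It represents the real (Hartley) Fourier transform of a density on S concentric shells. Put γ(t) = (cos t, sin t, 0). By the slice theorem, the projection at orientation R is

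$$P_R\psi=\big(t\mapsto\psi_s(R\gamma(t))\big)_{s\le S}\in\mathbb R^{S(2L+1)}.$$

We observe n independent copies of

$$Y=P_RX+\sigma\xi .$$

Here X is a random volume, R is Haar distributed on SO(3), and ξ is standard Gaussian. These three are independent and unobserved, and σ ≥ 1 is known. *Image moments* means moments of P_RX. Reflection in the equator fixes γ, so the image law of a volume is unchanged by any g ∈ O(3).

A **k-mode model** is

$$X=\phi_0+\sum_{a=1}^k z_a\phi_a,\qquad \mathbb Ez=0,\quad \mathbb Ezz^\top=I .$$

Both the volumes φ_a and the law of z are unknown. The law of z may, for example, be concentrated on a curved manifold. The mean of X is μ = φ_0 and its covariance is Σ = ∑_{a≥1} φ_a⊗φ_a. Every random volume whose covariance has rank at most k has this form. Put K = k+1 and z_0 = 1, and let κ = E z^{⊗3} be the skewness.

A **K-mixture** takes the value φ_a with probability p_a > 0, for a = 1,…,K. Two mixtures are *equivalent* if they differ by a relabelling and by an element of O(3) applied to each component.

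### 1.2 Previous results

*Rigid molecules.* Kam [8] proposed reconstruction from three moments. Fan, Lederman, Sun, Wang and Xu [7] proved that, with at least four radial functions, these moments determine a generic volume up to a finite list.

Balanov, Bendory, Edidin, Katz, Kreymer and Sharon [3] recently proved uniqueness, constructively. They assume that the number S_l of shells carrying degree l satisfies S_l − S_{l+2} ≥ 3. This requires more than 3L/2 shells and excludes equal shell counts. They also report an earlier uniqueness result under a full-rank condition on concatenated harmonic coefficient matrices. Uniqueness with sufficiently many shells is Conjecture 2.7 of [5].

*Mixtures.* Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein [4, Table 1] conjectured that three moments give recovery up to a finite list for up to about S²/4 components. They also conjectured unique de-mixing, and checked small cases by computer. Their model omits degree 0, which does not change the limiting parameter count.

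*Continuous heterogeneity.* The covariance guarantees in [9, 13] assume known orientations. I know of no earlier sample-complexity theorem for recovering μ and Σ with unknown orientations.

### 1.3 New results

We say that a target has **sample complexity σ^{2m}** at a given model if both of the following hold.

- Given a compact parameter set containing the truth, some estimator is consistent whenever n/σ^{2m} → ∞.
- There is a second model with a different target such that the total variation distance between the two sample laws tends to 0 whenever n/σ^{2m} → 0.

Call z **irreducible** if the symmetric matrices (E z_a z_b z_c)_{0≤b,c≤k}, for 0 ≤ a ≤ k, have no common nontrivial invariant subspace. For k ≥ 2 this holds for almost every κ. It also holds when κ = 0, and so for Gaussian z. For k = 1 it never holds. These facts are verified in Section 2.

**Theorem 1 (continuous heterogeneity).** Fix a sub-Gaussian law for z. The following hold for almost every (φ_0,…,φ_k). The target is (μ,Σ), up to one common g ∈ O(3).

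**(a)** Suppose z is irreducible and
$$S\ge 3k+7+\binom{k+2}3+\binom k2 .$$
Then the first three image moments determine the target among all k-mode models. The sample complexity is σ⁶, and the estimation error is O_P(σ³/√n).

**(b)** For k ≠ 1 and almost every κ, the conclusions of (a) hold as soon as S ≥ 3k+4.

**(c)** Suppose z is reducible and has connected support, and S ≥ K³/6 + 12K². Then four image moments determine the target and three do not. The sample complexity is σ⁸.

None of the shell bounds depends on L. The case k = 0 of (b) gives unique recovery of a rigid molecule from four shells. Parts (a) and (c) show that one Gaussian mode costs σ⁸ samples, whereas two or more cost only σ⁶.

Define

$$\rho_L=\frac{1/6+L(L+1)/4}{(L+1)^2}.$$

This sequence is nondecreasing, with ρ_0 = ρ_1 = 1/6 and 0 < 1/4 − ρ_L ≤ 1/(4(L+1)).

**Theorem 2 (sharp threshold for mixtures).** There is an absolute constant C such that the following hold for all L ≥ 2.

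**(a)** Suppose K ≤ ρ_L S² − C S^{7/4}, or K ≤ (S−1)/3. Then three image moments determine almost every K-mixture up to equivalence, among all mixtures with at most K components. The sample complexity is σ⁶, and the estimation error is O_P(σ³/√n).

**(b)** Suppose K ≥ ρ_L S² + CS. Then almost every K-mixture shares its first three image moments with infinitely many inequivalent mixtures, and n = o(σ⁸) samples do not suffice.

**Theorem 3 (the whole law).** Let S ≥ 2k+5. For almost every (φ_0,…,φ_k), the following holds for every law of z. If X′ is any random volume, of any rank, with the same law of Y, then X and X′ have the same law in V^S/O(3).

Theorem 3 is a short application of the classical common-lines idea [12]. Theorems 1 and 2 are the main work, and their proof has three steps.

1. We degenerate the moment map to multiplication of polynomials in one variable.
2. We prove local identifiability in that limit.
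3. We show that additional shells turn local identifiability into global uniqueness.

The results are information-theoretic, and we do not claim efficient algorithms. Constants in the error bounds depend on the model. Nonuniform orientations, shifts and contrast transfer functions are not treated.

## 2. A common framework

### Genericity

Fix a countable field 𝔽 ⊂ ℂ containing the coefficients of the polynomial maps below, including any parameters being held fixed. A point is *generic* over a field if its coordinates are algebraically independent over that field. Almost every real point is generic over 𝔽.

A polynomial matrix attains its maximal rank at a generic point. Spanning statements can therefore be checked at any one complex point. We also use the following fact.

**(P)** If the tuples v_1,…,v_N are jointly generic over a field F, and trdeg(F′/F) < N, then some v_j is generic over F′.

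Otherwise each tuple would lose at least one transcendence degree over F′, giving trdeg(F′(v)/F) < trdeg(F(v)/F).

### Parameters

For a k-mode model, let E be the space of affine functions of z. For a mixture, let E be the space of functions of the class label. In both cases dim E = K, and E contains the constant function 1. Put

$$Q(a,b)=\mathbb E[ab],\qquad T(a,b,c)=\mathbb E[abc].$$

These forms depend polynomially on a parameter θ in an affine space Θ. For modes θ = κ, and for mixtures θ = p. A parameter is *admissible* if it is real and Q is positive definite.

Shell s of X is an element w_s of W = E⊗V. We give W the inner product induced by Q, and write w^l for the degree-l part of w.

Define commutative multiplication on E by Q(L_a b,c) = T(a,b,c). Each L_a is self-adjoint, and 1 is a unit.

Suppose an operator D commutes with every L_a. Then Da = DL_a1 = L_aD1 = L_{D1}a, so D is self-adjoint. The commutant is thus an algebra of self-adjoint operators, and hence is commutative. It is spanned by mutually orthogonal projections π_1,…,π_B with sum I.

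Put E_b = π_bE and e_b = π_b1. Then

$$\pi_b=L_{e_b},\qquad e_b\ne0,\qquad T(E_b,E_c,\cdot)=0\quad(b\ne c).\tag{1}$$

For mixtures, B = K. For modes, B = 1 exactly when z is irreducible.

If κ = 0 and k ≥ 2, then L_{z_1}²L_{z_2}² is the projection onto ℝ1. So any invariant subspace, or its orthogonal complement, contains 1 and therefore equals E. Thus B = 1. By semicontinuity of the dimension of the commutant, B = 1 for almost every κ. If k = 1, an eigenvector of L_{z_1} spans an invariant line.

### Moments

For f ∈ V, let f̂(R,m) be the m-th Fourier coefficient of t ↦ f(Rγ(t)). It involves only degrees l ≥ |m| of f.

Write γ(t) = e^{it}ν + e^{−it}ν̄, where ν = (1,−i,0)/2. Regard f ∈ V_l as a homogeneous harmonic polynomial. Then

$$\hat f(R,l)=f(R\nu),\qquad \hat f(R,-l)=f(R\bar\nu).$$

By Schur's lemma,

$$\int f_1(R\nu)f_2(R\bar\nu)\,dR=\alpha_l\langle f_1,f_2\rangle\qquad(f_1,f_2\in V_l).\tag{2}$$

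Taking f_1 = f_2 real shows that α_l > 0.

The image law is invariant under t ↦ ±t + t_0. Hence a moment of Fourier coefficients vanishes unless the frequencies sum to zero, and is unchanged when all frequencies are negated.

By Schur's lemma and (2), the second moments are an invertible triangular transform of the Gram matrices in each degree. The third moments are described by the real trilinear forms

$$c_{ij}(f_1,f_2,f_3)=\int \hat f_1(R,i)\hat f_2(R,j)\hat f_3(R,-i-j)\,dR,\qquad i,j\ge0,\ i+j\le L.$$

The first three image moments on r shells are therefore linearly equivalent to the polynomial map Φ_r(θ,w_1,…,w_r) with entries

$$\langle 1,w_s^0\rangle,\qquad \langle w_s^l,w_{s'}^l\rangle,\qquad (T\otimes c_{ij})(w_s,w_{s'},w_{s''}).\tag{3}$$

### Rigidity

By (1), applying ∑_b π_b⊗g_b to every shell preserves Φ_r, for any g_b ∈ O(3). For modes, so does the simultaneous action of O(k) on κ and E.

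Let 𝔤 be the space of these infinitesimal symmetries. It is so(k) ⊕ so(3)^B for modes and so(3)^K for mixtures.

Call x = (θ,w_1,…,w_r) **rigid** if ker dΦ_r(x) = 𝔤x and no nonzero element of 𝔤 annihilates w_1,…,w_{r−1}.

For u ∈ W, let M_x u be the list of entries of Φ_{r+1}(x,u) in which u occurs exactly once. The map M_x is linear.

**Lemma 4.** If x is rigid, then M_x is injective, and x remains rigid when arbitrary shells are appended.

*Proof.* If M_x u = 0, the variation δw_r = u, with everything else fixed, lies in ker dΦ_r(x). It comes from an element of 𝔤 annihilating the first r−1 shells, so u = 0.

Now take a kernel vector of the enlarged system. Subtract a symmetry so that it vanishes on θ and on the first r shells. Then M_x δw_s = 0 for every new shell, so the vector is zero. ∎

## 3. Degeneration to polynomial multiplication

For f_1 ∈ V_i and f_2 ∈ V_j, let f_1⋆f_2 be the degree-(i+j) part of their product. Extend this to W by

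$$(a\otimes f_1)\star(b\otimes f_2)=L_ab\otimes(f_1\star f_2).$$

As homogeneous polynomials, f_1f_2 and f_1⋆f_2 differ by a multiple of x_1²+x_2²+x_3². They therefore agree on the complex null cone, which contains every Rν.

Replace each w_s^l by ε^l w_s^l, and divide the (i,j) cubic entries of (3) by α_{i+j}ε^{2(i+j)}. The results are polynomials in ε. By (2), their values at ε = 0 are

$$\langle w_s^i\star w_{s'}^j,\;w_{s''}^{i+j}\rangle.\tag{4}$$

These are the extremal couplings that [3] isolates by assuming that the other contributions vanish. Here they arise as a limit.

Let Φ_r^0 be Φ_r with its cubic entries replaced by (4). The linear and quadratic entries merely rescale under the substitution. By lower semicontinuity of rank, for fixed θ and generic shells,

$$\dim\ker d\Phi_r\le\dim\ker d\Phi^0_r.\tag{5}$$

Both kernels contain 𝔤x. So to prove ker dΦ_r = 𝔤x, it suffices to prove ker dΦ_r^0 = 𝔤x.

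The substitution f ↦ f(1−ζ², i(1+ζ²), 2ζ) identifies V_l⊗ℂ with the polynomials in ζ of degree at most 2l. It turns ⋆ into ordinary multiplication. In particular, V_1⋆V_{l−1} spans V_l.

**Lemma 5.** Let l ≥ 2 and h = ⌊(l−1)/2⌋. For r generic shells, the products w_s^i⋆w_{s′}^j with i,j ≥ 1 and i+j = l span E⊗V_l in each of these cases:

1. r ≥ 3K.
2. The model is a mixture, l ≥ 10, and 2K + 4⌈K/h⌉ ≤ ⌊r/2⌋(r−5).

*Proof.* It suffices to give one complex example. The pairs of degrees (i,j) = (i,l−i), for 1 ≤ i ≤ h, involve disjoint variables and can be treated separately.

Suppose u−1 ≤ 2i and u(v−1) ≤ 2j. Multiply the u monomials ζ^p,…,ζ^{p+u−1} in V_i by the v monomials ζ^q, ζ^{q+u},…,ζ^{q+u(v−1)} in V_j. By choosing p and q, we obtain any prescribed run of uv consecutive exponents in [0,2l]. Call this a u×v block.

*Case 1.* For l = 2, let the w_s^1 span E⊗V_1. For l = 3, also include 1⊗1, 1⊗ζ² and 1⊗ζ⁴ among the w_s².

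For l ≥ 4, use one 3×3 block for each i ≤ h. Tensor its three monomials in V_i with a basis of E, and tensor its three monomials in V_j with 1. This uses at most 3K shells in each degree. Since 9h ≥ 2l+1, all exponents can be covered.

*Case 2.* For each i ≤ h, consider the r×r grid of pairs (s,s′). Give each class a 2×6 rectangle in one grid and a 2×2 rectangle in every other grid. Distribute the long rectangles so that each grid has at most ⌈K/h⌉ of them.

A grid has ⌊r/2⌋ strips of height two, and greedy packing uses at least r−5 columns of a strip before moving on. By hypothesis, the rectangles can therefore be placed disjointly.

Support the degree-i part of each class on the rows of its rectangle, and its degree-j part on the columns. Fill them with a block of monomials. Multiplication in E is coordinatewise, so a product indexed by a cell of that rectangle is nonzero only in that class. Each class has runs of total length 4h+8 ≥ 2l+1, enough to cover all exponents. ∎

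We use this lemma by *frequency marching*, as in [4, 7]. Suppose a vector in ker dΦ_r^0 vanishes on θ and in all degrees below l. By (4), each δw_s^l is orthogonal to all the products in Lemma 5. When those products span, δw_s^l = 0.

## 4. Local identifiability

**Proposition 6.** In either model, for every admissible θ, a generic choice of r ≥ 3K shells is rigid.

*Proof.* Take a vector in ker dΦ_r^0. We use the elementary fact that a variation of a spanning family which preserves its Gram matrix is induced by a skew-adjoint operator.

*Degree 0, modes.* The w_s^0 span E, so δw_s^0 = Dw_s^0 with D skew. The linear entries give D1 = 0, so D ∈ so(k). Subtract this symmetry. The (0,0) cubic entries then give δT = 0.

*Degree 0, mixtures.* The degree-zero parts v_a ∈ ℝ^r of the components are linearly independent. Contract the derivative of ∑p_a v_a^{⊗3} twice with a vector dual to v_a. This gives p_aδv_a = −δp_a v_a/3. The linear entries then give δp = 0, and hence δv_a = 0.

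*Degree 1.* The w_s^1 span E⊗V_1, so δw_s^1 = Dw_s^1 with D skew. The (0,1) cubic entries say that D commutes with every L_a⊗I. Thus D = ∑π_b⊗η_b with η_b ∈ so(3). Subtract this symmetry.

*Higher degrees.* Frequency marching and Lemma 5(1) show that the remaining variation is zero. Hence ker dΦ_r^0 = 𝔤x, and (5) applies.

Finally, suppose a symmetry annihilates the first r−1 shells. Their degree-zero parts span E, so its so(k) part vanishes. Each η_b then annihilates two independent vectors of V_1, so η_b = 0. ∎

### Mixtures with quadratically many components

Fix a bandlimit m ≥ 2. Let Ψ(ψ) be the list (4) for a single volume ψ with r shells. Put 𝒯(ψ) = im dΨ(ψ), over ℂ.

**Lemma 7.** If 1 ≤ K ≤ ρ_m r² − r(m+1)³, then the spaces 𝒯(ψ_1),…,𝒯(ψ_K) are linearly independent for generic volumes ψ_1,…,ψ_K.

The proof uses the stationarity argument of Ådlandsvik [2], Nenashev [11], and Blomenhofer and Casarotti [6]. The theorem in [6] assumes an irreducible ambient representation. Ours is reducible, and Step 1 supplies the estimate that replaces irreducibility.

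*Proof.* Let U_l = ℂ^r be the shell space in degree l. The map Ψ is equivariant for G = ∏_{l≤m} GL(U_l). Its target has one summand for each triple (i,j,i+j) with 0 ≤ i ≤ j and i+j ≤ m.

| Triple | Summand | Weight |
|---|---|---|
| (0,0,0) | Sym³U_0 | 1/6 |
| (0,j,j), j > 0 | U_0⊗Sym²U_j | 1/2 |
| (i,i,2i), i > 0 | Sym²U_i⊗U_{2i} | 1/2 |
| (i,j,i+j), 0 < i < j | U_i⊗U_j⊗U_{i+j} | 1 |

These summands are irreducible and pairwise non-isomorphic, so every G-submodule is a sum of some of them. Each has dimension at least r³ times its weight. The total weight is 1/6 + ∑_{l=1}^m l/2 = ρ_m(m+1)².

**Step 1.** We claim that for every nonzero submodule H and generic ψ,

$$\frac{\dim(\mathcal T(\psi)\cap H)}{\dim H}\le\frac{r+2(m+1)^3}{\rho_m r^3}.\tag{6}$$

Let ω ≥ 1/6 be the weight of H. Let J be the set of degrees that occur in some triple not belonging to H.

If J is nonempty, write J = {l_0 < … < l_t}. Consider the triples contained in J with largest entry l_q > 0. Their total weight is half the number of i ∈ J with i < l_q and l_q − i ∈ J. This is at most q/2. Hence all the triples contained in J have total weight at most

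$$\rho_t(t+1)^2\le\rho_m\sum_{l\in J}(2l+1).$$

Every other triple belongs to H. Therefore, whether or not J is empty,

$$\omega\ge\rho_m\sum_{l\notin J}(2l+1).\tag{7}$$

The hypothesis forces r ≥ 2m+1, so we may view ψ^l as an injective map V_l → U_l. The (i,j) component of Ψ(ψ) is the image of a nonzero SO(3)-invariant tensor under ψ^i⊗ψ^j⊗ψ^{i+j}. By irreducibility of the V_l, that tensor has full rank in each slot.

Suppose dΨ(δψ) ∈ H and l ∈ J. Choose a vanishing component containing degree l, and project that slot to U_l/im ψ^l. Only one term of the derivative survives. It follows that im δψ^l ⊂ im ψ^l, which leaves at most (2l+1)² parameters in that degree. Thus

$$\dim(\mathcal T(\psi)\cap H)\le r\sum_{l\notin J}(2l+1)+\tfrac43(m+1)^3\le\frac{\omega}{\rho_m}\big(r+2(m+1)^3\big).$$

The last inequality uses (7) and ω/ρ_m ≥ 2/3. Since dim H ≥ ωr³, this proves (6).

**Step 2.** For jointly generic volumes, put

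$$a_j=\dim\Big(\mathcal T(\psi)\cap\sum_{i=1}^j\mathcal T(\psi_i)\Big).$$

This sequence is nondecreasing and bounded by r(m+1)². If the lemma fails, then a_{K−1} > 0. Hence a_j = a_{j+1} > 0 for some j < K + r(m+1)².

Let H consist of the vectors that lie in ∑_{i≤j}𝒯(χ_i) for all (χ_1,…,χ_j) in some dense Zariski-open set. This is a G-submodule. Being a sum of summands in the table, it is defined over 𝔽. It is therefore contained in the sum of any j jointly generic tangent spaces.

Since a_j = a_{j+1}, the intersection defining a_j is unchanged when we add a fresh generic volume and then delete an old one. Replacing all j volumes in this way shows that

$$\mathcal T(\psi)\cap\sum_{i=1}^j\mathcal T(\psi_i)\subset H.\tag{8}$$

In particular, H ≠ 0.

Take v ∈ H and write v = ∑v_i with v_i ∈ 𝒯(ψ_i). We also have v ∈ 𝒯(ψ) + ∑_{i≥2}𝒯(ψ_i), so v_1 belongs to this sum too. Exchanging ψ and ψ_1 in (8) gives v_1 ∈ H. The same holds for every v_i. Hence H = ∑_{i≤j}(𝒯(ψ_i)∩H).

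Now (6) gives

$$j\ge\frac{\rho_mr^3}{r+2(m+1)^3}\ge\rho_mr^2-\tfrac12r(m+1)^3.$$

Together with j < K + r(m+1)², this contradicts the bound on K. ∎

**Proposition 8.** There is an absolute constant C such that, if K ≤ ρ_L S² − C S^{7/4}, a generic K-mixture with r = S−1 shells is rigid.

*Proof.* Put m = min(L, ⌊r^{1/4}⌋). For large C, the inequality K ≥ 1 forces r^{1/4} ≥ 10. Both (ρ_L−ρ_m)r² and r(m+1)³ are O(S^{7/4}), so Lemma 7 applies.

Take a vector in ker dΦ_r^0, and first consider degrees at most m. The cubic entries there are ∑p_aΨ(φ_a). By Lemma 7,

$$p_a\,\delta\phi_a+\tfrac13\,\delta p_a\,\phi_a\in\ker d\Psi(\phi_a)\quad\text{for every }a.$$

This kernel is so(3)φ_a. Indeed, the (0,0) entries force the degree-zero variation to vanish, and the (0,l) entries then preserve all Gram matrices. So the proof of Proposition 6 with k = 0 applies.

After subtracting symmetries, δφ_a = −δp_a φ_a/(3p_a) in degrees at most m. The quadratic entries in degree zero give ∑δp_a v_av_a^⊤ = 0, where v_a ∈ ℝ^r is the degree-zero part of φ_a. These K ≤ r²/4 generic rank-one matrices are independent. Hence δp = 0, and the variation vanishes through degree m.

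If m < l ≤ L, then l ≥ 10 and ⌊(l−1)/2⌋ ≥ r^{1/4}/3. For large C, Lemma 5(2) applies to every such l. Frequency marching removes the rest of the variation.

Apply (5). The condition on the first r−1 shells holds as in Proposition 6. ∎

## 5. From local to global

**Proposition 9.** Assume one of the following.

1. The point (θ,w_1,…,w_S) is admissible and generic, its first r shells are rigid, and S ≥ r+1.
2. The parameter θ is any fixed admissible value, the shells are real and generic, the first r are rigid, and S > r + dim Θ + dim 𝔤.

Let (θ′,w′_1,…,w′_S) be any admissible point with the same value of Φ_S. Then there is a real linear bijection A of W such that w_s = Aw′_s for all s, and

$$\Phi_1(\theta',u)=\Phi_1(\theta,Au)\qquad\text{for all }u\in W.\tag{9}$$

*Proof.* Let x and x′ be the two points truncated to r shells, and put y = Φ_r(x) = Φ_r(x′). By Lemma 4, M_x is injective. In each case we first find a linear map A satisfying (9) and M_{x′} = M_xA.

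*Case 1.* Let Z_j be the Zariski closure of the complex image of Φ_j. By Lemma 4,

$$\dim Z_{r+1}=\dim Z_r+\dim W.$$

Since y is a generic point of Z_r, the fibre of Z_{r+1} → Z_r over y has dimension dim W.

This fibre contains Γ = {Φ_{r+1}(x,u) : u ∈ W⊗ℂ}. As M_x is injective, Γ is the graph of a polynomial map on im M_x. It is closed and irreducible of dimension dim W, so it is a component of the fibre. Since w_{r+1} is generic over 𝔽(x), the point Φ_{r+1}(x,w_{r+1}) lies on no other component.

The set {Φ_{r+1}(x′,u) : u ∈ W⊗ℂ} is irreducible, lies in the fibre, and contains that point. It is therefore contained in Γ. Thus

$$\Phi_{r+1}(x',u)=\Phi_{r+1}(x,Au)\quad\text{for all }u,\qquad A=M_x^{-1}M_{x'}.$$

This identity includes (9).

*Case 2.* Here 𝔽 contains θ. By rigidity and the Jacobian criterion,

$$\operatorname{trdeg}(\mathbb F(y)/\mathbb F)\ge r\dim W-\dim\mathfrak g.$$

The point x′ has dim Θ + r dim W coordinates, and 𝔽(y) is contained in both 𝔽(x) and 𝔽(x′). Hence

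$$\operatorname{trdeg}(\mathbb F(x,x')/\mathbb F(x))\le\dim\Theta+\dim\mathfrak g<S-r.$$

By (P), some w_s with s > r is generic over 𝔽(x,x′). Equality of moments gives M_xw_s = M_{x′}w′_s. By genericity of w_s, it follows that im M_x ⊂ im M_{x′}.

Since M_x is injective, the two images are equal. So A = M_x^{-1}M_{x′} is invertible and defined over 𝔽(x,x′). The polynomial equation Φ_1(θ′,A^{-1}u) = Φ_1(θ,u) holds at the generic point u = w_s, and hence holds identically. This is (9).

*Conclusion in both cases.* The map A is real, and by (9) it is an isometry between the two inner products. For s > r, injectivity of M_x gives w_s = Aw′_s. For s ≤ r, the identity M_{x′} = M_xA gives ⟨w′_s,u⟩_{θ′} = ⟨w_s,Au⟩_θ for all u. So again w_s = Aw′_s. ∎

**Lemma 10.** A real linear bijection satisfying (9), with θ and θ′ admissible, has the form

$$A=\Big(\sum_b\pi_b\otimes g_b\Big)(A_0\otimes I),\qquad g_b\in O(3),$$

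where A_0 carries (1,Q′,T′) to (1,Q,T).

*Proof.* The quadratic entries show that A preserves the norm in each degree. It therefore preserves each degree and is an isometry.

The cubic form ∫_{S²}T(u,u,u) is the third image moment at t = 0, so it is a fixed linear combination of cubic entries. By polarization, A carries ∫T′(·,·,·) to ∫T(·,·,·).

The degree-zero part A_0 thus preserves Q and T, and so also the unit. Use A_0 to identify the two structures. Putting one argument of the trilinear form in degree zero shows that A commutes with every L_a⊗I. Hence A = ∑π_b⊗A_b, where each A_b is a degree-preserving isometry of V.

Restrict the trilinear form to e_b⊗V. Since T(e_b,e_b,e_b) = Q(e_b,e_b) > 0, the map A_b preserves ∫f_1f_2f_3.

On V_1, the map A_b agrees with some g_b ∈ O(3). Suppose g_b^{-1}A_b is the identity on V_1 and V_{l−1}. Then it preserves the inner product of each element of V_l with each element of V_1⋆V_{l−1}. These products span V_l, so it is the identity on V_l. Induction gives A_b = g_b. ∎

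## 6. Proofs of Theorems 1 and 2

### Uniqueness from three moments

For Theorem 1(a), use Proposition 6 with r = 3K, then Proposition 9(2) and Lemma 10. Here

$$B=1,\qquad \dim\Theta=\binom{k+2}3,\qquad \dim\mathfrak g=\binom k2+3.$$

We obtain A = A_0⊗g, where A_0 fixes 1 and acts orthogonally on the modes. Thus μ = gμ′ and Σ = gΣ′g^⊤. For Theorem 1(b), use Proposition 9(1) instead.

For Theorem 2(a), use Proposition 8 or Proposition 6, then Proposition 9(1) and Lemma 10. A competitor with fewer than K components becomes admissible after splitting a component into identical copies. The map A_0 is an automorphism of the coordinatewise algebra ℝ^K, so it is a permutation. Since it preserves Q, it matches the weights. The two mixtures are therefore equivalent.

### Uniqueness from four moments

Assume the hypotheses of Theorem 1(c). Since B ≤ K, Proposition 9(2) applies with r = 3K. By Lemma 10, after a change of basis in E and a global orthogonal transformation, a competitor has shells

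$$w'_s=Gw_s,\qquad G=\sum_b\pi_b\otimes g_b,\qquad g_1=I.$$

For symmetric four-linear forms F and F′ on E, and a list u of 4K shells, let Δ_u(F,F′) be the difference between the fourth image moments formed from (F,u) and from (F′,Gu). It is linear in (F,F′) and polynomial in u.

Let 𝒩 be the space of pairs (F,F) such that F(E_{b_1},…,E_{b_4}) = 0 unless g_{b_1} = … = g_{b_4}. By O(3)-invariance, 𝒩 ⊂ ker Δ_u for every u.

Equality holds when u is a basis of E⊗(V_0⊕V_1). Indeed, four degree-zero arguments give F = F′. Two degree-one arguments evaluated at the same t, with two degree-zero arguments, give

$$F(a_1,\dots,a_4)\big(\langle f_1,f_2\rangle-\langle g_{b_1}f_1,g_{b_2}f_2\rangle\big)=0$$

for all a_i ∈ E_{b_i} and f_1,f_2 ∈ V_1. By symmetry of F, this is the condition defining 𝒩.

Consequently ker Δ_u = 𝒩 whenever u is generic over 𝔽(g_2,…,g_B). This field has transcendence degree at most 3(B−1) < 3K over 𝔽. Since S ≥ 12K², there are 3K disjoint groups of 4K shells. By (P), one group is generic over this field.

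Equality of fourth moments therefore forces the true form F(a,b,c,d) = E[abcd] to satisfy the condition defining 𝒩. Put e = ∑_{b: g_b=I} e_b. Then

$$\mathbb E[e^2(1-e)^2]=0.$$

The affine function e takes only the values 0 and 1 on the connected support of z, so it is constant. It is nonzero, so e = 1. Hence every g_b = I, as required.

### Upper bounds

For j ≤ 4, Hermite polynomials in Y give unbiased estimates of the j-th image moment. Their sample means have variance O(σ^{2j}/n). Choose a parameter in the given compact set that minimizes the distance to these estimates. Use three moments in Theorems 1(a,b) and 2(a). In Theorem 1(c), use four moments and include F among the parameters. Compactness and the uniqueness just proved give consistency.

For the rate in the three-moment cases, let x be the truth. Its fibre is one orbit of a compact group acting isometrically on the parameters, namely O(k)×O(3) or O(3)^K⋊S_K. By Lemma 4, ker dΦ_S(x) is the tangent space to that orbit.

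Move a nearby point x′ by the group so that x is its nearest point on the orbit. Then x′−x is normal to the orbit, and Taylor's formula gives

$$\|\Phi_S(x')-\Phi_S(x)\|\ge c\,\|x'-x\|$$

for some c > 0. This yields the error O_P(σ³/√n).

### Lower bounds

We use the standard moment-matching argument [1, 4]. Let U and U′ be sub-Gaussian clean images whose moments agree below order m, where m ≥ 2. Subtract their common mean. Let f and f′ be the densities after adding noise, and let q be the noise density.

Jensen's inequality gives f ≥ q·exp(−E|U|²/(2σ²)). A Gaussian integral gives

$$\int\frac{(f-f')^2}{q}=\sum_{j\ge m}\frac{\|\mathbb EU^{\otimes j}-\mathbb EU'^{\otimes j}\|^2}{j!\,\sigma^{2j}}=O(\sigma^{-2m})\qquad(\sigma\to\infty).$$

So the χ²-divergence per observation is O(σ^{−2m}). The total variation distance between the sample laws therefore tends to zero when n = o(σ^{2m}). It remains to exhibit matching models.

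*Two matching moments.* Negate degree 2 in every shell. The first two moments are unchanged. The degree-one parts of μ span V_1, and its degree-two part is nonzero, so the new mean is not in the O(3)-orbit of μ. The same argument applies to the components of a generic mixture, whose weights are distinct. This proves the σ⁶ lower bounds.

*Three matching moments, reducible z.* Take g_1 = I and g_b = −I for b > 1. The first three moments are unchanged. Write μ = μ_1 + μ_2, where the shells of μ_1 and μ_2 are the Q-contractions of w_s with e_1 and with 1−e_1.

These two elements of E are linearly independent, so the degree-one parts of μ_1 and μ_2 are generically not orthogonal. The transformation negates the degree-one part of μ_2, and so changes the norm of the degree-one part of the mean. The target therefore changes. This completes Theorem 1(c).

*Too many components.* By the symmetries of image moments in Section 2, the cubic entries of Φ_S lie in the spaces tabulated in Lemma 7, with m = L and r = S. Hence

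$$\operatorname{rank}d\Phi_S\le\rho_L(L+1)^2S^3+O(LS^2).$$

Near a generic mixture, the fibre is a manifold of dimension at least KS(L+1)² minus this rank. When K ≥ ρ_L S² + CS and C is large, that dimension exceeds 3K. Equivalence classes have dimension at most 3K, so the fibre meets infinitely many of them. The moment-matching bound with m = 4 completes Theorem 2(b). ∎

## 7. Proof of Theorem 3

Write X(z) = φ_0 + ∑z_aφ_a. For z ∈ ℝ^k and a unit vector u, put

$$F(z,u)=\big(X(z)_s(u)\big)_{s\le S}.$$

For each pair (z,u) ≠ (z′,u′), the equation F(z,u) = F(z′,u′) imposes S independent linear conditions on φ. Such pairs form a semialgebraic set of dimension 2k+4 < S. Hence F is injective for almost every φ. Fix such a φ.

For every R, the affine map z ↦ P_RX(z) is injective. By compactness of SO(3), the map (z,R) ↦ P_RX(z) is proper. Its image 𝓘 is therefore closed. Injectivity of F gives a continuous map Z: 𝓘 → ℝ^k with Z(P_RX(z)) = z.

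Suppose X′ gives the same law of Y. The Gaussian characteristic function never vanishes, so P_RX′ and P_RX have the same law. For almost every realization ψ of X′, we thus have P_Rψ ∈ 𝓘 for almost every R. By continuity this holds for every R.

For such a ψ, write (ψ_s(u))_s = F(z(u),v(u)). This determines z(u) and v(u) uniquely. Since every projection of ψ lies in 𝓘, on each great circle z(u) is constant and v agrees with a rotation.

Any two points lie on a great circle. So z(u) is constant on the sphere, and v preserves all inner products. Hence v is an element of O(3).

Thus X′ is almost surely in the O(3)-orbit of X(Z(P_RX′)). Finally, Z(P_RX′) has the same law as Z(P_RX) = z. ∎

**Genericity is necessary.** Let X_s(u) = (Nu)_s for s ≤ 3, where N is a random 3×3 matrix, and let the other shells vanish. Let f be the standard Gaussian density on matrices, and let χ ≠ 0 be smooth, radial and compactly supported.

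For small ε > 0, the functions f and f + ε det(∂)²χ are distinct probability densities invariant under N ↦ Ng for g ∈ O(3). They therefore give different laws in V^S/O(3). Their Fourier transforms agree on singular matrices, and every linear functional of one projection pairs N with a singular matrix. So their image laws agree, even when the orientations are known.
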